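\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\ddb}{\partial\overline\partial}
\newcommand{\supp}{\operatorname{supp}}

\title[LAMINATED CURRENTS IN ANY CODIMENSION]{LAMINATED CURRENTS IN ANY CODIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For laminations by complex manifolds of any dimension and codimension, we find exactly which moduli of continuity of the tangent planes force weakly directed closed or pluriharmonic currents to be directed. Laminations by hypersurfaces always satisfy the condition. If their transversal has no fine interior, every positive closed $(1,1)$ current supported on them is directed.
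\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be the unit disc, let $p,q\geq1$, and use coordinates $(z,w)$ on $\Delta^p\times\Delta^q$. Let $A$ be relatively closed in $\Delta^q$. For $\alpha\in A$ let $f_\alpha:\Delta^p\to\Delta^q$ be holomorphic with $f_\alpha(0)=\alpha$. Assume that the graphs $V_\alpha$ are pairwise disjoint and that $f_\alpha(z)$ is continuous in $(z,\alpha)$; continuity is automatic if $q=1$. The graphs form a lamination $\mathcal L$ of their union $K$. By the Schwarz lemma the map $(z,\alpha)\mapsto(z,f_\alpha(z))$ is proper. So $K$ is relatively closed, and the projection $\pi(z,f_\alpha(z))=\alpha$ is continuous.

Let $T$ be a current of bidimension $(p,p)$ with complex measure coefficients, supported on $K$. It need not be positive. For $1\le j\le q$ let $\lambda_j$ be the continuous $(1,0)$ form along $K$ which equals $dw_j-df_{\alpha,j}(z)$ at the points of $V_\alpha$.

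\begin{definition}
The current $T$ is weakly directed if $\lambda_j\wedge T=\overline\lambda_j\wedge T=0$ for all $j$.
\end{definition}

\begin{definition}
The current $T$ is directed if $T=\int h_\alpha[V_\alpha]\,d\mu(\alpha)$, where $\mu$ is a positive measure on $A$, the $h_\alpha$ are pluriharmonic functions on $V_\alpha$ depending measurably on $\alpha$, and the integral converges in mass on compact sets.
\end{definition}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Put $Q_r=\{z;\max|z_k|\le r\}$. The \emph{slopes of $\mathcal L$ have modulus $\omega$} if for each $r<1$ there is a constant $C_r$ with
$$
|f'_\alpha(z)-f'_\beta(z)|\le C_r\,\omega(|f_\alpha(z)-f_\beta(z)|),\qquad z\in Q_r,\quad \alpha,\beta\in A.
$$
The two definitions agree precisely for the moduli which satisfy
\begin{equation}\label{star}
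\liminf_{t\to0}\frac{\omega(t)}{t^\theta}=0\quad\text{for every }\theta<1.\tag{$*$}
\end{equation}

\begin{main}
Let $\omega$ be a modulus.

\emph{(i)} Suppose that $\omega$ satisfies \eqref{star} and that the slopes of $\mathcal L$ have modulus $\omega$. Then a current $T$ with $\ddb T=0$ is directed if and only if it is weakly directed. In that case the $h_\alpha$ can be taken constant if $dT=0$, and nonnegative if $T$ is positive.

\emph{(ii)} Suppose that $\omega$ does not satisfy \eqref{star}. Then for all $p\ge1$ and $q\geq2$ there is a lamination whose slopes have modulus $\omega$, and which carries a positive closed current that is weakly directed but not directed.
\end{main}

\begin{corollary}\label{hyper}
For a lamination by complex hypersurfaces, in any dimension, the conclusions of \emph{(i)} hold without any regularity hypothesis.
\end{corollary}

For positive closed currents in codimension one, the hypothesis of weak directedness can often be dropped as well.

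\begin{theorem}\label{fine}
Let $q=1$.

\emph{(i)} If $A$ has no interior point in the fine topology of $\C$, then every positive closed $(1,1)$ current supported on $K$ is directed. This also holds locally.

\emph{(ii)} If $p=1$ and $\alpha_0$ is a fine interior point of $A$, then some neighborhood of $(0,\alpha_0)$ carries a positive closed $(1,1)$ current which is supported on $K$ and is not weakly directed.
\end{theorem}

Part (i) applies if $A$ has zero area or contains no circle, for instance if $A$ is any simple arc. It contains a result of Sibony for totally disconnected $A$, recorded in \cite{D2006}.

For smooth laminations the equivalence of the two definitions goes back to Sullivan \cite{S1976} for closed currents and to Garnett \cite{G1983} for harmonic ones. The survey \cite{N2020} states it for transversally $\mathcal C^1$, respectively $\mathcal C^2$, laminations. Dujardin \cite{D2006} raised the question for holomorphic motions and settled it for currents dominated by a directed one. He noted that he could not extend his approximation theorem to hypersurfaces in $\C^n$. Forn\ae ss, Wang and Wold \cite{FWW} then proved the equivalence for positive closed currents when $p=q=1$, and gave a counterexample in $\C^3$. For real analogues see \cite{FWW2007}. For positive harmonic currents directed by a holomorphic motion, the decomposition is asserted in Lemma 2.19 of the earlier preprint version of \cite{FS2005}; we do not use that lemma.

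Condition \eqref{star} is strictly weaker than Osgood's condition $\int_0 dt/\omega(t)=\infty$, which underlies the related uniqueness theorem of Ambrosio and Bernard \cite{AB2008}. For example, it allows $\omega(t)\sim t\log^2(1/t)$.

As in \cite{S1976,D2006,FWW}, the Main Theorem is reduced to the approximation of partially smooth functions, and as in \cite{FWW} we interpolate between the leaves of a grid. The new step is to approximate all the Taylor coefficients of the leaves rather than $\pi$ itself, on which \eqref{star} gives little control. We then recover $\pi$ by summing the Taylor series.

The last section contains the proof of (ii). It also shows that in higher codimension the absence of envelopes of leaves does not imply the equivalence.

\section{Preliminary estimates for differences of holomorphic graphs}

The first estimate is well known, see \cite{FWW}. It reduces Corollary \ref{hyper} to the Main Theorem.

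\begin{lemma}\label{loglip}
If $q=1$, the slopes have modulus $\omega$, where $\omega(t)=t\log(e/t)$ for $t\le1$ and $\omega(t)=1$ for $t\geq 1$.
\end{lemma}

\begin{proof}
Let $g=f_\alpha-f_\beta$ with $\alpha\ne\beta$. Then $u=\log(2/|g|)$ is positive and pluriharmonic, so $|\nabla u|\le C_ru$ on $Q_r$. This gives $|g'|\le C_r|g|\log(2/|g|)\le C_r\,\omega(|g|)$.
\end{proof}

Harnack's inequality for the same function $u$ gives the automatic continuity mentioned in the introduction.

Now let $p$, $q$ and $\omega$ be arbitrary, and normalize $\omega(1)=1$. For $0<\rho\le1$ set
$$
\Lambda=\Lambda(\rho)=\omega(\rho)/\rho .
$$
By concavity, $\Lambda\ge1$ and $\omega(s)\le\Lambda s$ for all $s\ge\rho$. If \eqref{star} holds, we can choose $\rho_n\to0$ with $\omega(\rho_n)\le\rho_n^{1-1/n}$. Then
\begin{equation}\label{seq}
\rho_n\Lambda(\rho_n)^N\to0\quad\text{for every }N.
\end{equation}

\begin{lemma}\label{jets}
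Suppose that the slopes have modulus $\omega$, and fix $r<1$. There are constants $c>0$ and $C_I$, one for each multiindex $I$, with the following property. Let $0<\rho\le1$, $s\ge\rho$, $z_0\in Q_r$, and let $g=f_\alpha-f_\beta$ satisfy $|g(z_0)|\le s$. Then
$$
|g(z)|\le2s\ \text{ for }|z-z_0|\le2c/\Lambda,\qquad\text{and}\qquad |\partial^Ig(z_0)|\le C_I\,s\,\Lambda^{|I|}.
$$
\end{lemma}

\begin{proof}
Let $C$ be the slope constant on $Q_{(1+r)/2}$, and put $c=\min\{\frac{1-r}4,\frac1{8C}\}$. The ball $|z-z_0|\le 2c/\Lambda$ lies in $Q_{(1+r)/2}$. Consider a segment in this ball, starting at $z_0$, on which $|g|\le2s$. On it $|g'|\le C\omega(2s)\le2Cs\Lambda$, and hence $|g|\le s+4Ccs\le3s/2$. So $|g|$ never reaches $2s$ in the ball. The second inequality follows from Cauchy's estimates.
\end{proof}

\section{Approximation for complex submanifolds of $\C^{p+q}$}

For $m\geq 1$ let $\mathcal A^m$ be the algebra of functions $\phi$ on $K$ such that $\phi(z,f_\alpha(z))$ has derivatives in $z,\overline z$ up to order $m$ which are continuous on $\Delta^p\times A$. We call these the derivatives along the leaves. Convergence in $\mathcal A^m$ means that they converge uniformly on compact sets.

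\begin{theorem}\label{approx}
If the slopes have a modulus satisfying \eqref{star}, then the restrictions to $K$ of functions in $\mathcal C^\infty(\Delta^{p+q})$ are dense in $\mathcal A^m$ for every $m$.
\end{theorem}

The proof rests on a partition of unity adapted to the leaves, which exists for any modulus.

\begin{proposition}\label{part}
Suppose that the slopes have modulus $\omega$, and fix $r<1$. For each $0<\rho\le1$ there are finitely many functions $\varphi_i\in\mathcal C^\infty(\Delta^{p+q})$ and points $\beta_i\in A$ such that, at every point $x=(z,f_\alpha(z))$ with $z\in Q_r$:

\emph{(a)} $\sum\varphi_i=1$ in a neighborhood of $x$;

\emph{(b)} $x\in\supp\varphi_i$ for at most $C$ indices $i$, and for these $|f_\alpha(z)-f_{\beta_i}(z)|\le3\rho$;

\emph{(c)} the derivatives of order $l\geq0$ of $\varphi_i$ along $V_\alpha$ are at most $C_l\Lambda^l$ at $x$.

The constants do not depend on $\rho$ or $x$.
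\end{proposition}

\emph{Proof of Theorem \ref{approx} from Proposition \ref{part}:}
Let $\mathcal B$ be the closure of the smooth functions in $\mathcal A^m$. It is a subalgebra and is stable under conjugation. A vector valued function is said to belong to $\mathcal B$ if its components do.

\medskip

Step 1. For a multiindex $J$ define $y_J(z,f_\alpha(z))=\partial^Jf_\alpha(z)$. We claim that $y_J\in\mathcal B$. Fix $r<1$ and consider the smooth function
$$
\psi(z,w)=\sum_i\varphi_i(z,w)\,\partial^Jf_{\beta_i}(z).
$$
Let $x=(z,f_\alpha(z))$ with $z\in Q_r$. By (a), on $V_\alpha$ near $x$ we have
$$
\psi-y_J=\sum_i\varphi_i\,\partial^J(f_{\beta_i}-f_\alpha).
$$
By (b) only boundedly many terms occur, and Lemma \ref{jets} applies to each of them with $s=3\rho$. By (c) and the Leibniz rule, the derivatives of $\psi-y_J$ of order at most $m$ along $V_\alpha$ are bounded at $x$ by
$$
C\rho\,\Lambda^{|J|+m},
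$$
where $C$ is independent of $\rho$ and $x$. For $\rho=\rho_n$ this tends to $0$ by \eqref{seq}. Since $r$ is arbitrary, the claim follows.

\medskip

Step 2. We show that $\eta(z)\,g\circ\pi\in\mathcal B$ for all $\eta\in\mathcal C_0^\infty(\Delta^p)$ and $g\in\mathcal C(A)$. By a partition of unity in $z$, we may assume that $\eta$ is supported in the polydisc $D$ with some center $a$ and radius $\delta=(1-\max|a_k|)/4$. Put $\pi_a(z,f_\alpha(z))=f_\alpha(a)$. For $z\in D$, Taylor's formula at $z$ reads
$$
\pi_a=\sum_Jy_J\,\frac{(a-z)^J}{J!}.
$$
By Cauchy's estimates on the polydisc of radius $3\delta$ about $z$, the components of the $J$th term are at most $3^{-|J|}$. So the series converges uniformly. Its terms are holomorphic on each leaf, so its derivatives along the leaves converge uniformly over $\supp\eta$. By Step 1, $\eta\,H(\pi_a,\overline\pi_a)\in\mathcal B$ for every polynomial $H$.

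The map $\alpha\mapsto f_\alpha(a)$ is continuous and injective. By the Stone--Weierstrass theorem, $g\circ\pi$ is a locally uniform limit of functions $H(\pi_a,\overline\pi_a)$. All of these are constant on the leaves, so the convergence holds in $\mathcal A^m$.

\medskip

Step 3. Let $\phi\in\mathcal A^m$. Take a fine continuous partition of unity $\{g_i\}$ on $A$ and points $\alpha_i\in\supp g_i$. On a given compact set, $\sum_i g_i(\alpha)\phi(z,f_{\alpha_i}(z))$ is close to $\phi$, together with its derivatives along the leaves up to order $m$. Each factor $\phi(z,f_{\alpha_i}(z))$ can be approximated there in $\mathcal C^m$ by a test function of $z$. Hence $\phi\in\mathcal B$ by Step 2. $\hfill\square$

\medskip

\emph{Proof of Proposition \ref{part}:}
Let $\ell=c/\Lambda$, with $c$ as in Lemma \ref{jets}. Choose a maximal $\ell$-separated set $\{z^j\}$ in $Q_r$. For each $j$ choose $\beta_{jk}\in A$ so that the points $f_{\beta_{jk}}(z^j)$ form a maximal $\rho$-separated subset of $\{f_\alpha(z^j);\alpha\in A\}$. All these sets are finite. Write $f_{jk}=f_{\beta_{jk}}$. Fix a smooth function $\chi\ge0$ which is $1$ on $[0,1]$ and $0$ on $[3/2,\infty)$, and set
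$$
\chi_{jk}(z,w)=\chi\Big(\frac{|z-z^j|}{\ell}\Big)\,\chi\Big(\frac{|w-f_{jk}(z)|}{2\rho}\Big),\qquad \Sigma=\sum_{j,k}\chi_{jk}.
$$

Let $x=(z,f_\alpha(z))$ with $z\in Q_r$. There is a $j$ with $|z-z^j|\le\ell$, and then a $k$ with $|f_\alpha(z^j)-f_{jk}(z^j)|\le\rho$. By Lemma \ref{jets}, $|f_\alpha(z)-f_{jk}(z)|\le2\rho$. Thus $\Sigma(x)\ge1$.

Suppose next that $x\in\supp\chi_{jk}$. Then $|z-z^j|\le2\ell$ and $|f_\alpha(z)-f_{jk}(z)|\le3\rho$. Lemma \ref{jets}, now applied at $z$, gives $|f_\alpha(z^j)-f_{jk}(z^j)|\le6\rho$. By the separation, the number of such pairs $(j,k)$ is bounded in terms of $p$ and $q$.

On $V_\alpha$, the function $\chi_{jk}$ is a fixed test function of $(z-z^j)/\ell$ and $(f_\alpha-f_{jk})/\rho$. If $x\in\supp\chi_{jk}$, the derivatives of order $l$ of these two maps at $z$ are $O(\Lambda^l)$, by Lemma \ref{jets}. By the chain rule the same bound holds for $\chi_{jk}$, and hence for $\Sigma$.

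Choose a smooth function $\vartheta$ on $\mathbb R$ with $\vartheta(t)=1/t$ for $t\geq1/2$. The functions $\varphi_{jk}=\vartheta(\Sigma)\chi_{jk}$ satisfy (a), (b) and (c). $\hfill\square$

\section{Proof of the main theorem}

We prove part (i) here. A directed current is weakly directed, because $\lambda_j$ restricts to zero on every leaf.

For the converse we follow Sullivan's argument \cite{S1976}. It is local and applies to currents of every dimension. Call an open set $U\subset\Delta^{p+q}$ a \emph{box} if
$$
U\cap K=\{(z,f_\alpha(z));\ z\in D,\ \alpha\in A'\},
$$
where $D$ is a polydisc and $A'$ is open in $A$. Each point of $K$ has a neighborhood basis of boxes, and $\Delta^{p+q}$ is a box.

\begin{proposition}\label{dis}
Let $T$ be a current of any dimension on a box $U$, with measure coefficients and support in $K$, such that $\lambda_j\wedge T=\overline\lambda_j\wedge T=0$ for all $j$. Then $T=\int T_\alpha\,d\mu(\alpha)$, where $T_\alpha$ is a current on the manifold $V_\alpha\cap U$.

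Let $(P,m)$ be $(d,1)$ or $(\ddb,2)$. If the smooth functions are dense in $\mathcal A^m$ and $PT=0$, then $PT_\alpha=0$ for $\mu$-almost every $\alpha$.
\end{proposition}

\begin{proof}
The forms $dz_k,d\overline z_k,\lambda_j,\overline\lambda_j$ are a continuous frame along $K$. In this frame a test form $\phi$ is the sum of $\sum\phi_{IJ}\,dz^I\wedge d\overline z^J$ and of terms on which $T$ vanishes. The first sum is the restriction of $\phi$ to the leaves. Hence there are complex Radon measures $\nu_{IJ}$ on $K\cap U$ with
$$
\langle T,\phi\rangle=\sum_{I,J}\int\phi_{IJ}\,d\nu_{IJ}.
$$
Multiplying $\sum|\nu_{IJ}|$ by a suitable positive continuous weight, we get a finite measure $\nu$ such that $\nu_{IJ}=\tau_{IJ}\nu$ with locally bounded Borel functions $\tau_{IJ}$. Let $\mu=\pi_*\nu$, and disintegrate $\nu=\int\sigma_\alpha\,d\mu(\alpha)$, where $\sigma_\alpha$ is a probability measure on $V_\alpha\cap U$. Define
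$$
\langle T_\alpha,\gamma\rangle=\sum_{I,J}\int\gamma_{IJ}\,\tau_{IJ}\,d\sigma_\alpha .
$$
Then $T=\int T_\alpha\,d\mu$, and the masses of the $T_\alpha$ on any compact subset of $U$ are uniformly bounded.

Let $\gamma$ be a test form on $D$ and let $g\in\mathcal C(A)$ have compact support in $A'$. Choose smooth functions $\psi_n\to g\circ\pi$ in $\mathcal A^m$. Choose $\chi\in\mathcal C^\infty_0(U)$ equal to $1$ near $\{(z,f_\alpha(z));z\in\supp\gamma,\ \alpha\in\supp g\}$. The restrictions of the test forms $\chi\psi_n\gamma$ to the leaves converge to $g(\alpha)\gamma$, uniformly with their derivatives up to order $m$. The operator $P$ commutes with restriction to a complex submanifold, so
$$
0=\langle T,P(\chi\psi_n\gamma)\rangle\longrightarrow\int g(\alpha)\,\langle T_\alpha,P\gamma\rangle\,d\mu(\alpha).
$$
As $g$ is arbitrary, $\langle T_\alpha,P\gamma\rangle=0$ for almost every $\alpha$. It remains to let $\gamma$ run through a countable dense set of test forms.
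\end{proof}

\emph{Proof of the Main Theorem, part (i):}
Let $T$ be weakly directed, of bidimension $(p,p)$, with $\ddb T=0$. Each $T_\alpha$ is then a distribution $h_\alpha$ on $V_\alpha$. By Theorem \ref{approx} and Proposition \ref{dis}, $\ddb h_\alpha=0$ for almost every $\alpha$. By Weyl's lemma these $h_\alpha$ are pluriharmonic functions; we replace the others by $0$. The mean value property shows that $h_\alpha(z)$ is measurable in $(z,\alpha)$. Thus $T$ is directed.

If $dT=0$, then $dh_\alpha=0$ for almost every $\alpha$, so $h_\alpha$ is constant. If $T$ is positive, its product with the volume form in $z$ is a positive measure, so $h_\alpha\geq0$ for almost every $\alpha$. $\hfill\square$

\begin{remark}\label{hol}
The same proof gives a criterion in terms of the holonomy. Suppose that for some $0<\theta\le1$ and each $r<1$,
$$
|f_\alpha(z')-f_\beta(z')|\le C_r|f_\alpha(z)-f_\beta(z)|^\theta,\qquad z,z'\in Q_r.
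$$
By Cauchy's estimates the slopes have modulus $t^\theta$, so $\Lambda=\rho^{\theta-1}$. By Proposition \ref{part}, $\sum\varphi_i\beta_i-\pi$ and its derivatives along the leaves up to order $m$ are $O(\rho^{\theta-m(1-\theta)})$. If $\theta>m/(m+1)$, then $\pi\in\mathcal B$, and the rest of Steps 2 and 3 applies with $\pi$ in place of $\pi_a$. Hence weakly directed closed currents are directed if $\theta>1/2$, and weakly directed $\ddb$-closed currents are directed if $\theta>2/3$. We do not know whether these two exponents are optimal. The first example of Section \ref{ex} shows that $\theta=1/3$ is not enough.
\end{remark}

\section{Laminations without fine interior}

In this section $q=1$ and $\lambda=\lambda_1$. We use the following facts from \cite[Chapter 7]{AG2001}. A set $E\subset\C$ is \emph{thin} at a point $\alpha_0\notin E$ if $\alpha_0\notin\overline E$, or if some subharmonic function $s_0$ near $\alpha_0$ satisfies
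$$
\limsup_{E\ni\alpha\to\alpha_0}s_0(\alpha)<s_0(\alpha_0).
$$
In the second case one can arrange that the left side is $-\infty$. A finite union of sets thin at $\alpha_0$ is thin at $\alpha_0$. A point $\alpha_0\in A$ is a fine interior point of $A$ exactly when $\C\setminus A$ is thin at $\alpha_0$. In that case $A$ has positive area and contains circles centered at $\alpha_0$.

Assume for now that $p=1$. By the theorems of S\l odkowski \cite{Sl1991} and Ma\~n\'e, Sad and Sullivan \cite{MSS}, the family $f_\alpha$ extends to all $\alpha\in\C$, with $f_\alpha$ holomorphic and $f_\alpha(0)=\alpha$, so that $(z,\alpha)\mapsto(z,f_\alpha(z))$ is a homeomorphism of $\Delta\times\C$. We extend $V_\alpha$, $\pi$ and $\lambda$ accordingly. Let $r<R<1$, and let $B$ be a disc so small that $|f_\alpha-f_\beta|<1$ on $R\Delta$ for $\alpha,\beta\in B$. As in \cite{D2006}, Harnack's inequality gives
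\begin{equation}\label{harnack}
|\alpha-\beta|^\kappa\le|f_\alpha(z)-f_\beta(z)|\le|\alpha-\beta|^{1/\kappa},\qquad \kappa=\frac{R+r}{R-r},
\end{equation}
for $\alpha,\beta\in B$ and $|z|\le r$.

\begin{lemma}\label{thin}
Let $E$ be thin at $\alpha_0\notin E$, and let $r<1$. There is a plurisubharmonic function $s$ on $\Delta\times\C$ which is harmonic on $V_{\alpha_0}$ near $|z|\le r$, such that $s(z,f_\alpha(z))\to-\infty$ uniformly for $|z|\le r$ as $\alpha\to\alpha_0$ in $E$. Moreover, for each $z$ the homeomorphism $\alpha\mapsto f_\alpha(z)$ and its inverse preserve thinness.
\end{lemma}

\begin{proof}
If $\alpha_0\notin\overline E$, take $s=0$. Otherwise, by the Riesz decomposition, we may take $s_0(\alpha)=\int\log|\alpha-\beta|\,d\sigma(\beta)$, finite at $\alpha_0$ and tending to $-\infty$ along $E$. Here $\sigma$ is a positive measure with compact support in a disc $B\ni\alpha_0$ as above. Put
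$$
s(z,w)=\int\log|w-f_\beta(z)|\,d\sigma(\beta).
$$
By \eqref{harnack}, $s(z,f_\alpha(z))\le s_0(\alpha)/\kappa$ for $\alpha\in B$ and $|z|\le r$. On $V_{\alpha_0}$ over $R\Delta$, the function $s$ is an integral of negative harmonic functions and is finite at $z=0$. So it is harmonic there.

The function $s(z,\cdot)$ shows that the image of $E$ is thin at $f_{\alpha_0}(z)$. For the inverse map, apply this after an automorphism of $\Delta$ which exchanges $0$ and $z$.
\end{proof}

Suppose now that $A$ has no fine interior. Let $T=dd^cu$ be a positive closed current, defined near a point of $K$ and supported on $K$. By Lemma \ref{thin} and an automorphism of $\Delta$, we may assume that the point is $(0,\alpha_0)$. Choose $R$ and a disc $B$ centered at $\alpha_0$, as in \eqref{harnack}, so small that $u$ is defined near $\{(z,f_\alpha(z));|z|\le R,\ \alpha\in\overline B\}$. We may assume that $u<0$ there. Put $u_\alpha(z)=u(z,f_\alpha(z))$.

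\begin{lemma}\label{harm}
For each $\alpha\in B$, the function $u_\alpha$ is harmonic or identically $-\infty$ on $R\Delta$.
\end{lemma}

\begin{proof}
If $\alpha\notin A$ this is clear, since $u$ is pluriharmonic off $K$. Let $\alpha\in A$ and suppose that $u_\alpha(z_1)>-\infty$. Take any further points $z_2,\dots,z_N$ in $R\Delta$. For $\epsilon>0$ each set
$$
\{\beta\in B;\ u_\beta(z_j)<u_\alpha(z_j)-\epsilon\}
$$
is thin at $\alpha$. This follows from Lemma \ref{thin} and the definition of thinness, applied to $u(z_j,\cdot)$. The set $\C\setminus A$ is not thin at $\alpha$, so it contains points arbitrarily close to $\alpha$ which lie in none of these $N$ sets. Using also the upper semicontinuity of $u$, we find $\beta_n\notin A$ with $u_{\beta_n}(z_j)\to u_\alpha(z_j)$ for all $j$.

The family $\mathcal H$ of negative harmonic functions $h$ on $R\Delta$ with $h(z_1)=u_\alpha(z_1)$ is compact. A subsequence of $u_{\beta_n}$ converges to an element of $\mathcal H$ which agrees with $u_\alpha$ at $z_1,\dots,z_N$. So the closed sets $\{h\in\mathcal H;h(z)=u_\alpha(z)\}$, $z\in R\Delta$, have the finite intersection property. Hence $u_\alpha\in\mathcal H$.
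\end{proof}

\begin{lemma}\label{tang}
We have $T\wedge i\lambda\wedge\overline\lambda=0$ near $(0,\alpha_0)$.
\end{lemma}

\begin{proof}
Take $r=R/10$, so that $\kappa=11/9$, and concentric discs $B_2\Subset B_1\Subset B$. Let $\chi(z)\ge0$ be a test function on $r\Delta$. Let $b\ge0$ be a radial test function on $\Delta$ with integral $1$, positive on $|\zeta|\le1/2$, and put $b_\rho(\zeta)=\rho^{-2}b(\zeta/\rho)$. We write $d^2\zeta$ for area measure. Let $\rho$ be so small that $\pi(z,w)\in B$ whenever $|z|\le r$, $\alpha\in B_1$ and $|w-f_\alpha(z)|\le\rho$.

For $\alpha\in B_1$ put $\zeta_\alpha=w-f_\alpha(z)$ and
$$
I(\alpha)=\int\chi\,b_\rho(\zeta_\alpha)\,T\wedge\tfrac i2\,d\zeta_\alpha\wedge d\overline\zeta_\alpha,\qquad
u^\rho_\alpha(z)=\int u(z,f_\alpha(z)+\zeta)\,b_\rho(\zeta)\,d^2\zeta.
$$
Integration by parts in the coordinates $(z,\zeta_\alpha)$ gives $I(\alpha)=\int u_\alpha^\rho\,dd^c\chi$. We estimate $\int_{B_1}I(\alpha)\,d^2\alpha$ from both sides.

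For almost every $z$ the function $u(z,\cdot)$ is subharmonic. Let $\nu_z$ be its Riesz measure, restricted to $\{f_\beta(z);\beta\in B\}$. The mass of $\nu_z$ is integrable over $r\Delta$, because $T\wedge i\,dz\wedge d\overline z$ has locally finite mass. Jensen's formula gives
$$
0\le u_\alpha^\rho(z)-u_\alpha(z)\le\int\log^+\frac\rho{|w-f_\alpha(z)|}\,d\nu_z(w).
$$
For $w=f_\beta(z)$, by \eqref{harnack},
$$
\int_{B_1}\log^+\frac\rho{|w-f_\alpha(z)|}\,d^2\alpha\le\int_\C\log^+\frac{\rho}{|\alpha-\beta|^\kappa}\,d^2\alpha=C\rho^{2/\kappa}.
$$
So the integral of $u_\alpha^\rho-u_\alpha$ over $r\Delta\times B_1$ is $O(\rho^{2/\kappa})$. In particular $u_\alpha\not\equiv-\infty$ for almost every $\alpha\in B_1$. For these $\alpha$, Lemma \ref{harm} gives $I(\alpha)=\int(u_\alpha^\rho-u_\alpha)\,dd^c\chi$. Therefore
\begin{equation}\label{upper}
\int_{B_1}I(\alpha)\,d^2\alpha\le C\rho^{2/\kappa}.
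\end{equation}

For the lower bound, write $T\wedge\frac i2\lambda\wedge\overline\lambda=F\,\|T\|$, where $\|T\|$ is the trace measure and $F\geq0$. Consider a point $(z,f_\beta(z))$ with $|z|\le r$ and $\beta\in B_2$, and let $|\alpha-\beta|\le(\rho/2)^\kappa$. For small $\rho$ we have $\alpha\in B_1$. At this point $|\zeta_\alpha|\le\rho/2$ by \eqref{harnack}, and $d\zeta_\alpha-\lambda=o(1)$ uniformly as $\rho\to0$. The integrand defining $I(\alpha)$ is nonnegative everywhere, so Fubini's theorem gives, for some $c>0$,
$$
\int_{B_1}I(\alpha)\,d^2\alpha\ge c\,\rho^{2\kappa-2}\Big(\int_{\pi^{-1}(B_2)}\chi F\,d\|T\|-o(1)\Big).
$$
Since $2\kappa-2<2/\kappa$, comparison with \eqref{upper} shows that $\int_{\pi^{-1}(B_2)}\chi F\,d\|T\|=0$.
\end{proof}

\emph{Proof of Theorem \ref{fine}:}
(i) Let $p$ be arbitrary, and write $T=dd^cu$ locally. Any $z\in\Delta^p$ lies on a holomorphic disc through $0$. So by Lemma \ref{thin} no fiber $\{f_\alpha(z);\alpha\in A\}$ has fine interior. Fix $j$ and restrict $u$ to the planes on which all $z_k$ with $k\ne j$ are constant. Lemma \ref{tang} applies on almost every such plane, and by Fubini's theorem
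$$
T\wedge i\lambda\wedge\overline\lambda\wedge\bigwedge_{k\ne j}i\,dz_k\wedge d\overline z_k=0 .
$$
In the frame $dz_1,\dots,dz_p,\lambda$, the current $T$ is a positive semidefinite matrix of measures. We have shown that its first $p$ diagonal entries vanish. Hence $T$ is a multiple of $i\lambda\wedge\overline\lambda$, so it is weakly directed. By Lemma \ref{loglip} and Section 4 it is directed on every box on which it is defined.

(ii) Apply Lemma \ref{thin} with $E=\C\setminus A$ and $r=1/2$. Choose $M$ with $s>-M$ on $V_{\alpha_0}$ over $|z|\le1/2$. If $B$ is a small disc about $\alpha_0$, then
$$
U=\{(z,f_\alpha(z));\ |z|<1/2,\ \alpha\in B\}
$$
is a box and $s<-M-1$ on $U\setminus K$. The function $u=\max\{s+|z|^2,-M\}$ is plurisubharmonic on $U$ and constant off $K$. So $T=dd^cu$ is supported on $K$.

If $T$ were weakly directed, Section 4 would give $T=\int[V_\beta]\,d\mu(\beta)$. Near $(0,\alpha_0)$, the function $u$ would then be the sum of a pluriharmonic function and a constant multiple of $\int_{B'}\log|w-f_\beta(z)|\,d\mu(\beta)$, where $B'\Subset B$. Its restriction to $V_{\alpha_0}$ would be harmonic or identically $-\infty$. But this restriction is $s+|z|^2$, with $s$ harmonic. $\hfill\square$

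\section{Two counterexamples}\label{ex}

The first example proves part (ii) of the Main Theorem. For $k=2$ it is the example of \cite{FWW}. Let $k\geq2$ and consider the graphs
$$
f_t(z)=3^{-k-1}\big((z-t)^k,(z-t)^{k+1}\big),\qquad t\in\overline\Delta .
$$
The map $s\mapsto(s^k,s^{k+1})$ is injective, so they form a lamination with $p=1$, $q=2$ and transversal $A=\{f_t(0)\}$. Since $f_t(t)=f_t'(t)=0$, the positive closed current $T=[\Delta\times\{0\}]$ is weakly directed. A directed current has no mass on a closed set which meets every leaf in a set of measure zero. Hence $T$ is not directed.

To estimate the slopes, let $s=z-t$ and $\tilde s=z-\tilde t$, with $|\tilde s|\le|s|\le2$ and $s\ne0$. The number $\delta=|s^k-\tilde s^k|+|s^{k+1}-\tilde s^{k+1}|$ is comparable to $|f_t(z)-f_{\tilde t}(z)|$. From
$$
s^k(s-\tilde s)=(s^{k+1}-\tilde s^{k+1})-\tilde s(s^k-\tilde s^k)
$$
we get $|s|^k|s-\tilde s|\le2\delta$. Therefore
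$$
|s^{k-1}-\tilde s^{k-1}|\le C\min\{\delta|s|^{-2},|s|^{k-1}\}\le C\delta^{\frac{k-1}{k+1}},
$$
and the slopes are H\"older continuous with exponent $(k-1)/(k+1)$. For $k=2$ we also get $|t-\tilde t|^3\le8\delta$, which is the exponent $1/3$ of Remark \ref{hol}.

If $\omega$ fails \eqref{star}, there is a $\theta<1$ such that $\omega(\delta)/\delta^\theta$ is bounded below by a positive constant on $(0,3]$. Choose $k$ with $(k-1)/(k+1)\geq\theta$. Then the slopes have modulus $\omega$. For general $p\ge1$ and $q\ge2$, take the product with $\Delta^{p-1}\times\{0\}^{q-2}$. This completes the proof of the Main Theorem. By Proposition \ref{dis}, Theorem \ref{approx} also fails for these moduli, already for $m=1$.

\bigskip

The Main Theorem characterizes moduli, not individual laminations. In the example above the obstruction is an \emph{envelope}: a connected smooth holomorphic curve in $K$ which is everywhere tangent to $\mathcal L$ but is not contained in a leaf. One might hope that envelopes are the only obstruction. They are not.

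\begin{proposition}
There is a lamination with $p=1$ and $q=3$ which has no envelope, and which carries a nonzero weakly directed positive closed current whose support contains no holomorphic disc.
\end{proposition}

We adapt the construction of Wermer \cite{W1982}; for currents on Wermer sets see \cite{DS1995,D2010}. The modification gives the set a continuous tangent field.

\begin{proof}
Let $a_1,a_2,\dots$ be distinct points, dense in $\Delta$, and put $P_n(t)=\prod_{j<n}(t-a_j)^2$. On the compact space
$$
X=\{\xi=(t,\zeta_1,\zeta_2,\dots);\ t\in\overline\Delta,\ \zeta_n^2=t-a_n\}
$$
consider the following series and its termwise derivative in $t$:
$$
W=\sum_{n\geq1}20^{-n}P_n\zeta_n^3,\qquad W'=\sum_{n\geq1}20^{-n}\big(P_n'\zeta_n^3+\tfrac32P_n\zeta_n\big).
$$
Since $|P_n|\le4^{n-1}$, $|P_n'|\le(n-1)4^{n-1}$ and $|\zeta_n|\le\sqrt2$, both converge uniformly and $|W|,|W'|<1/4$. Let $S=\{(t,W(\xi));\xi\in X\}$.

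For $m>n$ we have $|P_m\zeta_m^3|\le4^{m-n}|P_n\zeta_n^3|$, whatever signs are chosen. So if $\xi,\tilde\xi$ lie over the same $t$ and first differ at the index $n$, then $\tilde\zeta_n=-\zeta_n\ne0$ and
\begin{equation}\label{sep}
|W(\xi)-W(\tilde\xi)|\ge\tfrac32\,20^{-n}|P_n(t)\zeta_n^3|.
\end{equation}
If $W(\xi)=W(\tilde\xi)$, this forces $t=a_j$ for some $j<n$. Then $P_m(t)=P_m'(t)=0$ for all $m\geq n$, so $W'(\xi)=W'(\tilde\xi)$. Thus $W'=v(t,W)$ for a function $v$ on $S$, which is continuous because $X$ is compact.

The set $S$ contains no holomorphic disc. Each vertical fiber is covered by $2^n$ discs of radius $O(5^{-n})$, so it has zero area. Suppose that $S$ contains the graph of a continuous function over a disc $D$. Choose $a_n\in D$ and a circle in $D$, centered at $a_n$, which avoids $a_1,\dots,a_{n-1}$. By \eqref{sep}, a point of the graph over this circle determines $\zeta_n$, and by compactness it does so continuously. This gives a continuous square root of $t-a_n$ on the circle, which is impossible.

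For $(t,x)\in S$ and $s=z-t$ define
$$
f_{t,x}(z)=\big(x+v(t,x)s,\ s^2/8,\ s^3(1+x)/16\big)\in\Delta^3 .
$$
Given $z$, the value $f_{t,x}(z)$ determines $(t,x)$. If $s=0$, the first component is $x$. If $s\neq0$, the last two components determine $s$ and $1+x$ up to a common sign, and the sign is fixed by $\operatorname{Re}(1+x)>0$. Hence these graphs form a lamination. The leaf through $(t,x,0,0)$ has tangent vector $(1,v(t,x),0,0)$ there.

Let $W_n$ be the $n$th partial sum of $W$. It is holomorphic on the $2^n$-sheeted curve $X_n=\{(t,\zeta_1,\dots,\zeta_n);t\in\Delta,\ \zeta_j^2=t-a_j\}$. Let $T_n$ be the push forward of $2^{-n}[X_n]$ under the proper map $(t,W_n,0,0)$. It is positive and closed. Equip $X$ with the measure for which $t$ is distributed by area and the signs of the $\zeta_j$ are independent and equally likely. By the uniform convergence of the two series, $T_n\to T$, where
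$$
\langle T,\phi\rangle=-2i\int_X\phi_{(t,W,0,0)}(e,\overline e),\qquad e=(1,W',0,0).
$$
So $T$ is nonzero, positive, closed and weakly directed, and it is supported on $S\times\{0\}$.

Finally, let $w=g(z)$ be a holomorphic graph in $K$ over a disc, tangent to $\mathcal L$. Then $g(z)=f_{t,x}(z)$ and $g'(z)=f_{t,x}'(z)$, where $t=t(z)$ and $x=x(z)$ are continuous. If $g_2\equiv0$, the graph of $g_1$ lies in $S$, which is excluded. On a disc where $g_2\neq0$, the function $s=z-t(z)$ is a continuous square root of $8g_2$, so it is holomorphic. The tangency condition $g_2'=s/4$ gives $s'=1$, so $t$ is constant. Then $x$ is holomorphic, and the condition $g_3'=3s^2(1+x)/16$ gives $x'=0$. By the identity theorem the graph lies in a leaf.
\end{proof}

\end{document}
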